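\documentclass[11pt]{amsart}
\usepackage{parskip,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hodge filtration via one blow-up]{Hodge filtration for $\QQ$-divisors with weighted homogeneous isolated singularities via one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of the formula of M.~Saito and M.~Zhang for the Hodge filtration on $\cO_X(*Z)f^{1-\alpha}$, where $0<\alpha\le1$ and $Z=(f=0)$ is a weighted homogeneous hypersurface with an isolated singularity. A general finite cover turns $Z$ into the cone over a smooth projective hypersurface. After blowing up the vertex, the formula follows from the cohomology of line bundles on projective space. No $V$-filtration is computed. The same proof applies to semi-weighted homogeneous polynomials.
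\end{abstract}
\maketitle

\section{Introduction}

Let $Z=(f=0)$ be a reduced hypersurface in a smooth complex variety $X$, and let $D=\alpha Z$ with $\alpha\in\QQ$ and $0<\alpha\le 1$. The twisted localization $\cM(f^{1-\alpha})=\cO_X(*Z)f^{1-\alpha}$ is a left $\cD_X$-module by the usual rules of differentiation. As a summand of a mixed Hodge module, it carries a Hodge filtration $F_\bullet$. Musta\c{t}\u{a} and Popa \cite{MP19a,MP19b} encode this filtration in the Hodge ideals $I_k(D)$, given by
$$F_k\cM(f^{1-\alpha})=\frac{I_k(D)}{f^{k+1}}\,f^{1-\alpha}.$$

Weighted homogeneous isolated singularities form one of the few classes for which all these ideals are known. We use the following notation:
\begin{itemize}
\item $X=\CC^n$, with coordinates $x_1,\ldots,x_n$ of weights $w_1,\ldots,w_n\in\QQ_{>0}$.
\item $f$ is a reduced polynomial, weighted homogeneous of degree $1$, with an isolated singularity at the origin. In particular $n\ge2$.
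\item $\rho(x^A)=\sum_j w_j(A_j+1)$ is the weight of the form $x^A\,dx$, where $dx=dx_1\wedge\cdots\wedge dx_n$.
\item $\cO^{\ge c}\subseteq\cO_X$ is the ideal generated by the monomials with $\rho(x^A)\ge c$.
\end{itemize}

The following formula is due to Saito \cite[Theorem 0.7]{Sai09} for $\alpha=1$, and to Zhang \cite[Theorem A]{Zha21} in general.

\begin{theoremA}
For $f$ as above, every rational $0<\alpha\le1$ and every $k\ge0$,
$$F_k\cM(f^{1-\alpha})=\sum_{i=0}^kF_{k-i}\cD_X\cdot\left(\frac{\cO^{\ge\alpha+i}}{f^{i+1}}\,f^{1-\alpha}\right).$$
\end{theoremA}

We prove this as an equality of algebraic sheaves on $X$. The version over $\CC\{x_1,\ldots,x_n\}$ follows by taking the analytic stalk at the origin.

Zhang's proof has two stages. The first expresses the Hodge filtration through the $V$-filtration on the graph embedding of $f$, using \cite{MP20}; see also \cite{DY26} for this comparison. The second quotes Saito's computation of the microlocal $V$-filtration together with its Hodge filtration \cite[(4.2.1)]{Sai09}. The later treatments known to us, by Jung, Kim, Saito and Yoon \cite[Section 2]{JKSY22} and by Dakin \cite{Dak25}, follow the same route.

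Our proof needs neither stage. It makes no use of the graph embedding, microlocalization or the Jacobian ideal, and it gives both inclusions at once. There are three steps.
\begin{enumerate}
\item Substituting general forms of suitable degrees for the $x_j$ makes $f$ homogeneous and keeps the singularity isolated. One blow-up then gives normal crossings.
\item On the blow-up, the twisted localization has a filtered Koszul resolution built from line bundles $\cO(r)$ with $r>-n$. These have no higher cohomology, so the filtration on the direct image is generated by global sections.
\item The trace carries these global sections onto the generators in Theorem A.
\end{enumerate}
From the theory of Hodge modules we use only the formalism of direct images and duality, and the normal crossing case.

The method of pushing forward a logarithmic resolution comes from \cite{MP19a,MP19b}. The closest earlier computation is \cite[\S20]{MP19a}, where a single blow-up gives the low Hodge ideals of ordinary singularities. Our resolution differs in being logarithmic only along the exceptional divisor. Along the strict transform we filter by pole order, as in Griffiths' theory of rational integrals \cite{Gri69}, and this is what makes every term acyclic. The substitution $x_j=y_j^{a_j}$ is classical \cite{MO70}. Replacing it by a general one is an elementary case of the idea behind the smooth covers of Kresch and Vistoli \cite{KV04}. For multiplier ideals, that is for $k=0$, a description by traces from alterations appears in \cite[Theorem 8.1]{BST15}.

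Section \ref{S:prelim} collects the general facts and constructs the cover, and Section \ref{S:proof} proves Theorem A. In Section \ref{S:semi} we note that the proof allows terms of higher weight in $f$. We do not treat the separate theorem of \cite{Zha21} on Newton non-degenerate functions.

\section{Preliminaries}\label{S:prelim}

\subsection{Twisted localizations and their direct images}\label{S:review}
Let $g$ be a nonzero regular function on a smooth $n$-dimensional variety $Y$. Let $B$ be its reduced zero divisor, and put $V=Y\setminus B$. We work with the right $\cD_Y$-module
$$\cM_r(g^{-\alpha})=\omega_Y(*B)g^{-\alpha},$$
which corresponds to $\cM(g^{1-\alpha})$ via $g^{1-\alpha}=g\cdot g^{-\alpha}$. All our direct images are between varieties of dimension $n$, so we omit the usual shift by $n$ between left and right filtrations.

The Hodge filtration is defined as follows \cite[\S2]{MP19b}. Choose $\ell\ge1$ with $\ell\alpha\in\mathbb Z$, and let $\widetilde V\to V$ be the \'etale $\mu_\ell$-cover $u^\ell=g^{-\ell\alpha}$. The direct image of $\QQ^H_{\widetilde V}[n]$ on $Y$ is a mixed Hodge module with a $\mu_\ell$-action. Then $(\cM_r(g^{-\alpha}),F)$ is the eigenspace, for the character of $u$, of the underlying filtered $\cD$-module.

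We recall two standard facts.

\emph{Normal crossings} (\cite[Propositions 6.1 and 7.1]{MP19b}). For a component $B'$ of $B$, set $\ord_{B'}(\theta g^{-\alpha})=\ord_{B'}\theta-\alpha\ord_{B'}g$. If $B$ has simple normal crossings, then $F_0\cM_r(g^{-\alpha})$ consists of the sections of order $\ge-1$ along every component, and
\begin{equation}\label{E:snc}
F_k\cM_r(g^{-\alpha})=F_0\cM_r(g^{-\alpha})\cdot F_k\cD_Y.
\end{equation}

\emph{Projective direct images} (\cite[\S2.3]{Sai88}, \cite[Theorem 2.14]{Sai90}; see \cite[\S1]{MP19b}). Let $\pi:Y\to X$ be a projective morphism of smooth varieties and let $\cN=\cM_r(g^{-\alpha})$. Let $K^\bullet\to\cN$ be a bounded filtered resolution by induced modules, that is, by modules $(\mathcal E,F)\otimes_{\cO_Y}(\cD_Y,F)$ with $(\mathcal E,F)$ a filtered $\cO_Y$-module. Then the Hodge filtration on $\cH^0\pi_+\cN$ is
\begin{equation}\label{E:push}
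F_k\cH^0\pi_+\cN=\operatorname{Im}\Big(R^0\pi_*F_k\big(K^\bullet\otimes_{\cD_Y}\pi^*\cD_X\big)\longrightarrow\cH^0\pi_+\cN\Big).
\end{equation}

\subsection{The trace}
Put $U=X\setminus Z$ and $\cM=\cM_r(f^{-\alpha})$.

\begin{lemma}\label{L:trace}
Let $\pi:Y\to X$ be a projective surjective morphism from a smooth variety, finite over $U$. Put $g=f\circ\pi$ and $\cN=\cM_r(g^{-\alpha})$. There is a $\cD_X$-linear map $\tau:\cH^0\pi_+\cN\to\cM$ such that
$$F_k\cM=\tau\big(F_k\cH^0\pi_+\cN\big)\quad\text{for all }k.$$
Over the dense open subset of $U$ above which $\pi$ is \'etale, we have $\cH^0\pi_+\cN=\pi_*\cN$, and $\tau$ is the sum over the sheets.
\end{lemma}

\begin{proof}
Let $\widetilde U$ and $\widetilde V=\widetilde U\times_XY$ be the cyclic covers attached to $f$ and $g$. The induced map $\tilde\pi:\widetilde V\to\widetilde U$ is finite, and both varieties are smooth of dimension $n$. Pull-back and its dual, the trace, are $\mu_\ell$-equivariant morphisms of Hodge modules
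$$\QQ^H_{\widetilde U}[n]\longrightarrow\tilde\pi_*\QQ^H_{\widetilde V}[n]\longrightarrow\QQ^H_{\widetilde U}[n].$$
Where $\tilde\pi$ is \'etale, the second map is the sum over the sheets. Hence the composite is multiplication by $\deg\pi$.

Now take direct images on $X$. The map $\widetilde V\to X$ also factors through $Y$, and direct images are compatible with composition. Passing to eigenspaces therefore gives filtered maps
$$\cM\longrightarrow\cH^0\pi_+\cN\overset{\tau}{\longrightarrow}\cM$$
with composite $\deg\pi$. So $\tau$ is surjective on each $F_k$.
\end{proof}

\subsection{A homogeneous cover of a weighted homogeneous singularity}
Fix an integer $m\ge1$ such that all $a_j=mw_j$ are integers. Let $\CC^*$ act on $X$ with weights $a_j$. Every orbit has the origin in its closure, so $Z\setminus\{0\}$ is smooth. Let $X'=\CC^n$, with coordinates $y_1,\ldots,y_n$ and the scalar action of $\CC^*$.

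\begin{lemma}\label{L:cover}
Let $q_j\in\CC[y]$ be general homogeneous polynomials of degrees $a_j$. Then $q=(q_1,\ldots,q_n):X'\to X$ is finite and surjective, and $h=f\circ q$ is homogeneous of degree $m$ and defines a smooth hypersurface in $\PP^{n-1}$.
\end{lemma}

\begin{proof}
Let $W$ be the vector space of all such tuples $q$. The evaluation map
$$\mathrm{ev}:W\times(X'\setminus\{0\})\to X,\qquad(q,y)\mapsto q(y),$$
is smooth, because for fixed $y\ne0$ it is linear and surjective in $q$.

Thus $\mathrm{ev}^{-1}(0)$ has dimension $\dim W$. Its nonempty fibers over $W$ are stable under scaling of $y$, hence of positive dimension. So it does not dominate $W$, and a general $q$ has $q^{-1}(0)=\{0\}$. By the graded Nakayama lemma such a $q$ is finite, and it is then surjective.

The scheme $\mathrm{ev}^{-1}(Z\setminus\{0\})$ is smooth, so by generic smoothness its fiber over a general $q\in W$ is smooth. This fiber is the scheme $(h=0)\setminus\{0\}$.
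\end{proof}

\begin{example}
Let $f=x_1^2x_2+x_2^4$, with $m=8$ and $(a_1,a_2)=(3,2)$. The monomial map $(y_1^3,y_2^2)$ gives the non-reduced polynomial $y_2^2(y_1^6+y_2^6)$. The map $q=(y_1^3+y_2^3,\,y_1y_2)$ gives $h=y_1y_2(y_1^6+3y_1^3y_2^3+y_2^6)$, which defines eight distinct lines.
\end{example}

Let $\Tr:q_*\omega_{X'}\to\omega_X$ be the trace on top forms, that is, the sum over the sheets of $q$. Grade polynomial $n$-forms by the $\CC^*$-actions, so that $y^A\,dy$ has degree $|A|+n$ and $x^A\,dx$ has degree $m\rho(x^A)$. Since $q$ is equivariant, both $\Tr$ and $q^*$ preserve degrees. Also $\Tr\circ q^*=\deg q$, so $\Tr$ is surjective in each degree. Writing $\omega_{X'}^{\ge b}$ for the subsheaf generated by the forms of degree $\ge b$, we get
\begin{equation}\label{E:trace}
\Tr\big(q_*\omega_{X'}^{\ge mc}\big)=\cO^{\ge c}\,dx\quad\text{for all }c\in\QQ.
\end{equation}

\section{Proof of Theorem A}\label{S:proof}

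Fix $q$ as in Lemma \ref{L:cover}. Let $\sigma:Y\to X'$ be the blow-up of the origin, with exceptional divisor $E$, and let $S$ be the strict transform of $(h=0)$. Put
$$\pi=q\circ\sigma,\qquad g=f\circ\pi,\qquad\cN=\cM_r(g^{-\alpha}).$$
Then $\operatorname{div}(g)=mE+S$, where $E$ and $S$ are smooth and meet transversally.

For $i\ge0$ define the line bundle
$$\cL_i=\{v\in\cN:\ \ord_Ev\ge-1,\ \ \ord_Sv\ge-\alpha-i\},$$
and put $\cL_i=0$ for $i<0$. Since $0<\alpha\le1$, we have $\cL_0=F_0\cN$. Let $\cL=\bigcup_i\cL_i$, filtered by the $\cL_i$.

The sheaf $\cT=T_Y(-\log E)$ of vector fields tangent to $E$ satisfies $\cL_i\cdot\cT\subseteq\cL_{i+1}$. It acts on $\cL\otimes_{\cO_Y}\cD_Y$ by the right $\cD_Y$-linear operators
\begin{equation}\label{E:action}
v\otimes P\longmapsto v\xi\otimes P-v\otimes\xi P\qquad(\xi\in\cT).
\end{equation}
Let $K^\bullet$ be the Spencer complex of this action. In a local basis of $\cT$ consisting of commuting vector fields, it is the Koszul complex of the operators \eqref{E:action}. Its terms, for $0\le p\le n$, are the induced modules
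$$K^{-p}=\cL\otimes\textstyle\bigwedge^p\cT\otimes\cD_Y,\qquad
F_kK^{-p}=\displaystyle\sum_{i+j=k-p}\cL_i\otimes\textstyle\bigwedge^p\cT\otimes F_j\cD_Y,$$
with tensor products over $\cO_Y$.

\begin{lemma}\label{L:resolution}
The map $K^0\to\cN$, $v\otimes P\mapsto vP$, makes $K^\bullet$ a filtered resolution of $(\cN,F)$.
\end{lemma}

\begin{proof}
The filtrations are exhaustive and bounded below. So it suffices to show that the map is filtered and that $\gr K^\bullet$ resolves $\gr\cN$. In each degree these are statements about coherent sheaves, and we check them over the analytic local ring $R$ at a point of $Y$.

Choose coordinates $z_1,\ldots,z_n$ with $E=(t=0)$ and $S=(s=0)$. Here $t=z_1$ if the point lies on $E$ and $t=1$ otherwise; likewise $s=z_2$ or $s=1$. Then $\cT$ has the basis $t\partial_1,\partial_2,\ldots,\partial_n$. Since units of $R$ have roots, $\cL_0$ has a generator
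$$e=t^{-c}s^{-\alpha}\,dz\quad\text{with }0<c\le1.$$
Because $c,\alpha>0$, each derivative of $e$ transverse to $E$ or $S$ raises the corresponding pole order by exactly one. With \eqref{E:snc}, this gives
$$\cL_i=Rs^{-i}e,\qquad F_k\cN=\sum_{a,b\ge0,\ a+b\le k}Rt^{-a}s^{-b}e.$$
In particular $\cL_i\subseteq F_i\cN$, so the map is filtered. Writing $\zeta_j$ for the symbol of $\partial_j$, we also obtain isomorphisms
\begin{align}
R[\eta]/(s\eta)&\cong\gr\cL,&\eta^b&\mapsto[e\,\partial_2^b],\notag\\
R[\zeta_1,\zeta_2]/(t\zeta_1,s\zeta_2)&\cong\gr\cN,&\zeta_1^a\zeta_2^b&\mapsto[e\,\partial_1^a\partial_2^b].\label{E:grN}
\end{align}
Indeed, up to nonzero constants, each map matches the nonzero monomials of degree $k$ in $\eta$ or $\zeta$ bijectively with the Laurent monomials $z^Ae$ that first appear at level $k$.

The fields $t\partial_1,\partial_3,\ldots,\partial_n$ preserve each $\cL_i$, so their symbols act by zero on $\gr\cL$. The symbol of $\partial_2$ acts by $\eta$. Hence $\gr K^\bullet$ is the Koszul complex of the sequence
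$$-t\zeta_1,\quad\eta-\zeta_2,\quad-\zeta_3,\ \ldots,\ -\zeta_n$$
in the ring $\big(R[\eta]/(s\eta)\big)[\zeta_1,\ldots,\zeta_n]$. Each of the last $n-1$ elements eliminates a polynomial variable. They therefore form a regular sequence, with quotient $R[\zeta_1,\zeta_2]/(s\zeta_2)$. On this quotient $t\zeta_1$ is a nonzerodivisor, since it is coprime to $s\zeta_2$. So $\gr K^\bullet$ has cohomology only in degree $0$, and by \eqref{E:grN} this cohomology maps isomorphically onto $\gr\cN$.
\end{proof}

\begin{lemma}\label{L:vanishing}
For all $i,p\ge0$ and $j>0$ we have $R^j\pi_*\big(\cL_i\otimes\bigwedge^p\cT\big)=0$. Moreover,
$$\sigma_*\cL_i=\omega_{X'}^{\ge m(\alpha+i)}\,h^{-\alpha-i}.$$
\end{lemma}

\begin{proof}
On the chart $y_1=z_1$, $y_j=z_1z_j$ $(j\ge2)$ of the blow-up, the fields
$$y_1\partial_{y_1}=z_1\partial_{z_1}-\sum_{j\ge2}z_j\partial_{z_j},\qquad y_1\partial_{y_j}=\partial_{z_j}\quad(j\ge2)$$
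form a basis of $\cT$. The other charts are symmetric, so $\cT=\bigoplus_j\cO_Y(-E)\,\partial_{y_j}$. Next, $g^{-\alpha-i}\sigma^*dy$ has order $n-1-m(\alpha+i)$ along $E$. Hence
$$\cL_i=\cO_Y(-r_iE)\,g^{-\alpha-i}\sigma^*dy,\qquad r_i=\lceil m(\alpha+i)\rceil-n>-n.$$
So $\cL_i\otimes\bigwedge^p\cT$ is a sum of copies of $\cO_Y(-rE)$ with $r=r_i+p>-n$.

Since $Y$ is the total space of $\cO_{\PP^{n-1}}(-1)$, we have
$$H^j\big(Y,\cO_Y(-rE)\big)=\bigoplus_{l\ge r}H^j\big(\PP^{n-1},\cO(l)\big).$$
This vanishes for $j>0$ and $r>-n$, which proves the first assertion because $X$ is affine. For $j=0$ and $r=r_i$, it is spanned by the $y^A$ with $|A|+n\ge m(\alpha+i)$. This proves the second.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
Put $C^\bullet=K^\bullet\otimes_{\cD_Y}\pi^*\cD_X$. Since $\pi^*\cD_X=\bigoplus_\nu\cO_Y\partial_x^\nu$, we have
$$F_kC^{-p}=\bigoplus_{|\nu|\le k-p}\cL_{k-p-|\nu|}\otimes\textstyle\bigwedge^p\cT\otimes\partial_x^\nu.$$
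By Lemma \ref{L:vanishing}, $F_kC^\bullet$ is a complex of $\pi_*$-acyclic sheaves. It lies in degrees $-n,\ldots,0$, so $\pi_*F_kC^0\to R^0\pi_*F_kC^\bullet$ is surjective. Lemma \ref{L:resolution} and \eqref{E:push} now give
$$F_k\cH^0\pi_+\cN=\sum_{i=0}^k\,[\pi_*\cL_i\otimes1]\cdot F_{k-i}\cD_X,$$
where brackets denote classes in $\cH^0\pi_+\cN$.

We apply the map $\tau$ of Lemma \ref{L:trace}. By Lemma \ref{L:vanishing}, the sections of $\pi_*\cL_i$ are the $\theta h^{-\alpha-i}$ with $\theta\in q_*\omega_{X'}^{\ge m(\alpha+i)}$. For such a section,
$$\tau\big[\theta h^{-\alpha-i}\otimes1\big]=\Tr(\theta)\,f^{-\alpha-i}.$$
Indeed, this holds on the dense open set where $\tau$ is the sum over the sheets, and $\cM$ is torsion-free over $\cO_X$. By Lemma \ref{L:trace} and \eqref{E:trace}, we conclude that
$$F_k\cM=\sum_{i=0}^k\big(\cO^{\ge\alpha+i}f^{-\alpha-i}\,dx\big)\cdot F_{k-i}\cD_X.$$
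Passing to left modules removes $dx$ and replaces each operator by its formal adjoint, which has the same order. This is the formula of Theorem A.
\end{proof}

\section{Semi-weighted homogeneous case}\label{S:semi}

The proof above depends only on the part of $f$ of lowest weight. It therefore also recovers, for polynomials, the semi-weighted homogeneous case of \cite[Theorem 2.7]{JKSY22}; see also \cite[Theorem 0.9]{Sai09}.

\begin{theorem}
Let $f=f_1+f_{>1}$, where $f_1$ is as in Theorem A and $f_{>1}$ is a polynomial whose monomials have weighted degree $>1$. Then the formula of Theorem A holds for $f$ in a neighborhood of the origin.
\end{theorem}

\begin{proof}
Choose $q$ by applying Lemma \ref{L:cover} to $f_1$, and define $\pi$ as before. The initial form of $f\circ q$ is $f_1\circ q$. So $\operatorname{div}(f\circ\pi)=mE+S$, where the scheme $S\cap E$ is the smooth hypersurface $(f_1\circ q=0)\subset\PP^{n-1}$. Thus $S$ is smooth near $E$ and transverse to it.

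Since $\pi$ is proper and $\pi^{-1}(0)=E$ as a set, $S$ is smooth over some affine neighborhood of the origin. The identity \eqref{E:trace} and the computation of the sheaves $R^j\pi_*\cO_Y(-rE)$ do not involve $f$, and they restrict to this neighborhood. The argument of Section \ref{S:proof} then applies there unchanged.
\end{proof}

\end{document}
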